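# Graphene with dilute vacancies: the density of zero modes to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the tight-binding (Hückel) model of graphene with independent vacancies and determine the weight of its zero-energy peak at low concentration. Beyond the sublattice imbalance, this weight is carried by modes of bounded size, up to an error smaller than any power of the concentration. It therefore has a complete asymptotic expansion, which we evaluate through fourth order. For compensated vacancies of concentration $p$, the percolation cluster carries $7p^4+O(p^5)$ supernumerary zero modes per site. Their exponent is thus exactly four, and not two as has been proposed. Counting double bonds gives only $6p^4+O(p^5)$. The proof is analytic and treats uniform hopping directly.

## I. Introduction

A vacancy in the honeycomb lattice binds a state at the Dirac point [1]. States from opposite sublattices can hybridize. Counting sites therefore guarantees only $|c_A-c_B|$ zero modes per unit cell [2], where $c_A,c_B$ are the vacancy concentrations of the two sublattices.

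Weik, Schindler, Bera, Solomon and Evers [3] found that the true density obeys $n_{\rm zm}>|c_A-c_B|$, and that an extensive "supernumerary" excess lives on the percolation cluster. For $c_A=c_B=p$ they wrote this excess per site as $\mathscr F(p)\propto p^\alpha$. Edge motifs show that $\alpha\le4$. Their simulations and a four-vacancy example suggested $\alpha\approx2$.

Sanyal, Damle and Motrunich [4] studied vacancies that keep a minimum distance. They obtained a lower bound of fourth order and expected it to give the true order. They also pointed to extended regions of local imbalance. Bhola *et al.* [5] computed these regions from maximum matchings and found that large ones dominate at the accessible low concentrations. Rigorous work on quantum percolation establishes atoms in the density of states and gives general bounds on them [6–8]. The upper bounds known to us are of first order in $p$, so they do not decide $\alpha$.

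A better upper bound faces two difficulties.

(i) The two sublattices each supply states at density $p$. These must be shown to cancel almost perfectly, including over distances far beyond the vacancy spacing.

(ii) A graph with $N$ sites and at most $N_{\rm db}$ disjoint double bonds has $\zeta\ge N-2N_{\rm db}$ zero modes [9]. Equality holds for generic hopping amplitudes, and for benzenoids without holes [10]. With vacancies and uniform hopping it can fail [4]. Information on matchings therefore gives no upper bound for the Hückel model.

In this work we overcome both difficulties.

### A. Motifs with at most four vacancies

Represent the A sites by monomials in $x,y,z$ of some degree, and the B sites by monomials of the next degree. Hopping from A to B is then multiplication by $x+y+z$. A finitely supported amplitude $\psi$ on the present A sites is a zero mode if every monomial of $(x+y+z)\psi$ is a vacancy. Up to translation and normalization, the modes that need at most four vacancies are the following (Appendix E).

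| Motif | $\psi$ | $(x+y+z)\psi$ | Orientations |
|---|---|---|---|
| isolated site | $1$ | $x+y+z$ | 1 |
| double dangling site [3] | $x-y$ | $x^2-y^2+xz-yz$ | 3 |
| U-structure [3] | $x+y-z$ | $x^2+2xy+y^2-z^2$ | 3 |
| 4-triangle [4] | $x^2+y^2+z^2-xy-yz-zx$ | $x^3+y^3+z^3-3xyz$ | 1 |

The last mode lives on the twelve-membered ring around a vacancy, and generic hopping destroys it.

### B. Percolation cluster

Take a flake of $\ell\times\ell$ unit cells with $c_A=c_B=p$ small. Let the part of the infinite cluster inside it have $N_{\rm p}$ sites and $\zeta_{\rm p}$ zero modes, and put $\mathscr F(p)=\lim_{\ell\to\infty}\zeta_{\rm p}/N_{\rm p}$. The sublattice imbalance of the cluster is $o(\ell^2)$, so $\mathscr F$ is the density of supernumerary modes. Periodic boundaries or exact compensation alter only $o(\ell^2)$ sites and bonds and give the same limit.

## II. Zero modes in the dilute limit

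### A. Results

Vacancies are independent and all hopping amplitudes equal one. By symmetry we take $c_B\le c_A$ and write $c=c_B$, $\bar c=1-c_A$. Let $\pi_r$ be the probability that a given A site is the lexicographically last site in the support of a zero mode of diameter at most $r$. It is a polynomial in $c_A,c_B$.

**Theorem 1.** *For every $K$ there is an $r$ such that the following hold as $c\to0$, uniformly in $c_A\ge c$.*

*(a) Fix a square of side at most $c^{-K}$ in the infinite lattice. With probability $1-O(c^K)$, every zero mode supported on its A sites is a sum of zero modes of diameter at most $r$.*

*(b) The number of zero modes per unit cell is $n_{\rm zm}=|c_A-c_B|+2\pi_r+O(c^K)$. In particular,*

$$n_{\rm zm}=|c_A-c_B|+2\bar c\,c^3+2\,(3\bar c^{\,2}+3\bar c^{\,3}+\bar c^{\,6})\,c^4+O(c^5).\tag{1}$$

**Theorem 2.** *The function $\mathscr F(p)$ has an asymptotic power series to all orders, and*

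$$\mathscr F(p)=7p^4+O(p^5).\tag{2}$$

*On the same cluster, $(N_{\rm p}-2N_{\rm db})/N_{\rm p}$ tends to $6p^4+O(p^5)$.*

### B. Why large modes are rare

The proof follows the number $u$ of zero modes of a flake that owe their existence to its boundary. Three facts drive it.

1. Where modes of both sublattices overlap, further vacancies destroy them at a definite rate (Appendix B).
2. If $u$ is much smaller than the perimeter, solutions of the zero-energy equation must spread. This excludes large modes in the bulk (Appendix C).
3. The same spreading confines the two kinds of modes to separate domains with a short interface. Cutting along the interface reproduces the bound on $u$ at a larger scale (Appendix D).

Several ingredients have precedents. Lemma 1 adapts the sign-change arguments of Avendaño [11] and of Lebl and Peters [12]. Combining unique continuation with a count of influential sites goes back to work on the Anderson–Bernoulli model [13,14]. Sierpiński-type supports appear in [15]. Differentiating a rank in the dilution is familiar from erasure codes [16]. The domain picture is that of the Dulmage–Mendelsohn decomposition [5].

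### C. Discussion

Equation (2) fixes $\alpha=4$. It confirms, for independent vacancies, the order expected in [4]. In the dilute limit one seventh of the modes on the percolation cluster cannot be found by placing double bonds.

The statements are asymptotic. We do not claim that the series converges, and we have not estimated the concentration below which its first terms dominate. There is thus no conflict with the importance of large regions at concentrations of several percent [4,5]. Ensembles with exclusion constraints are not covered.

## Conclusions

The inequality $n_{\rm zm}>|c_A-c_B|$ has been replaced by an asymptotic equality to all orders. Each coefficient can be obtained by a finite enumeration of motifs. Extended modes, whether forced by local imbalance or caused by interference, contribute less than any power of the concentration.

## Appendix A: Ranks and sign changes

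In Appendices A–D we set $c_A=c_B=p$. We use the Margulis–Russo formula and the Efron–Stein inequality [17], and Freedman's martingale inequality [18].

### 1. Notation

Label both sublattices by $\mathbb Z^2$, and compare sets on them through these labels. The B site $x$ is bonded to the A sites $x-e_i$, where $e_0=0$ and $e_1,e_2$ are the unit vectors. Put $(h\psi)(x)=\sum_i\psi(x-e_i)$. The vacancy sets are $V_A,V_B$. Distances use the maximum norm, and $Q_t(x)$ is the square of radius $t$ around $x$.

The *sources* of $\psi$ are the sites where $h\psi\ne0$. A *mode* is a finitely supported $\psi$ that vanishes on $V_A$ and has all its sources in $V_B$. Two A sites are adjacent if they share a B neighbor. Restricting $\psi$ to a connected component of its support creates no new sources.

A star denotes the corresponding object with A and B exchanged. By inversion symmetry, every statement has a starred version.

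Let $\mathcal K(X,Y)$ be the space of $\psi$ supported in $X\setminus V_A$ with $h\psi=0$ on $Y\setminus V_B$. For finite $P$ put

$$k(P)=\dim\mathcal K(P,P),\qquad d(P)=\dim\mathcal K(P,\mathbb Z^2),\qquad u_i(P)=\dim\mathcal K(P,P+e_i)-d(P),$$

and $u=u_0=k-d$. Lattice rotations permute the $u_i$. The flake $P$ has $k+k^*$ zero modes, while $d$ counts the modes supported in $P$. We use four elementary facts.

**(F1)** $k(P)-k^*(P)=|V_B\cap P|-|V_A\cap P|$. Also $k(P)\le|V_B\cap P|$, because the equation at $x$ determines $\psi(x)$ from $\psi(x-e_1)$ and $\psi(x-e_2)$.

**(F2)** By the same triangular structure, $k$ is subadditive when $P$ is cut by a horizontal or vertical line. Since $d$ is superadditive on disjoint sets, $u$ is subadditive under such cuts.

**(F3)** If $\psi1_P\in\mathcal K(P,P+e_i)$ for all $\psi$ in a linear space, then $\psi1_P$ is a mode on a subspace of codimension at most $u_i(P)$.

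**(F4)** In a square of side $\ell$, an element of $\mathcal K(P,P)$ that vanishes on the top row and right column is a mode. Hence $u\le2\ell$.

### 2. Two boundary problems

Fix a square $\Lambda$ of side $\ell$. The *open* problem is $\mathcal K=\mathcal K(\Lambda,Y)$ with $Y=\Lambda$. The *closed* problem has $Y=\mathbb Z^2$. For either problem we define:

- $S$, the union of the supports of the elements of $\mathcal K$;
- $Z$, the set of $b\in Y\setminus V_B$ for which some $\psi_b$ supported in $\Lambda\setminus V_A$ satisfies $h\psi_b=\delta_b$ on $Y\setminus V_B$;
- $\Pi_b=\operatorname{supp}\psi_b\setminus S$ for $b\in Z$, and $\Pi_b=\emptyset$ otherwise.

The set $\Pi_b$ does not depend on the choice of $\psi_b$. It consists exactly of the A sites whose deletion removes $b$ from $Z$.

Deleting a site of $S$ lowers $\dim\mathcal K$ by one, and deleting a site of $Z$ raises it by one. Other deletions do nothing. Therefore

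$$(1-p)\frac{d}{dp}\mathbb E\dim\mathcal K=\mathbb E\big(|Z|-|S|\big).\tag{A1}$$

In the open problem, the Fredholm alternative gives $Z=\Lambda\setminus(S^*\cup V_B)$ and $Z^*=\Lambda\setminus(S\cup V_A)$.

### 3. Sign changes

**Lemma 1.** *Let $\psi$ be real and finitely supported, with $n$ sources. Let $e$ be one of $\pm e_1,\pm e_2,\pm(e_1-e_2)$. At most $2n$ sites $x$ satisfy $\psi(x)\ne0=\psi(x+e)=\psi(x+2e)$. In particular, the support meets at most $2n$ rows and at most $2n$ columns.*

*Proof.* By symmetry take $e=\pm e_1$. Put $v_y(x)=(-1)^{x+y}\psi(x,y)$. Away from sources, $v_{y-1}(x)=v_y(x)-v_y(x-1)$.

A *run* is a maximal interval of constant nonzero sign. Split the support of each row into *groups* at the gaps of two or more zeros. We must count the groups.

Each run forces a sign change of the difference sequence between its first site and the site after its last. A group with $j$ runs therefore produces at least $j+1$ runs. Runs from different groups stay separated by a zero. Altering one entry changes the number of runs by at most two.

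So row $y-1$ has at least as many runs as row $y$, plus the number of groups in row $y$, minus twice the number of sources in row $y$. Sum over $y$. ∎

Note also that a nonzero finitely supported $\psi$ has at least two sources: one in its lowest row and one just above its highest row.

### 4. Scales and typical configurations

Fix $L\ge9/8$ and $K\ge1$. Put

$$\theta=p^{1/4},\qquad\kappa=p^{1/8},\qquad g=p^{-1/24},$$

and let $m$ be the power of two in $[p^{-3/4},2p^{-3/4})$. We write $X\lesssim X'$ if $X\le C\log^C(1/p)\,X'$ for small $p$, with $C$ depending only on $L,K$. Throughout, $\ell\le gp^{-L}$. We shall prove, for every $L$:

**(H$_L$)** Every square of side $\ell\le p^{-L}$ satisfies $\mathbb E u\lesssim\kappa\ell$.

Let $r$ be a large constant, and let $T$ be the set of sites within distance $r+1$ of a vacancy. A configuration is *typical* if the following hold within distance $p^{-L-1}$ of $\Lambda$.

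**(T1)** Each $Q_t$ with $r\le t\le3m$ contains at most $t/100-1$ vacancies. Each square of side $m$ contains at most $\kappa m$.

**(T2)** (Imposed only when (H$_L$) is assumed.) Every convex set $P$ of diameter at most $w$, where $m\le w\le p^{-L-1}$, satisfies $u_i(P),u_i^*(P)\lesssim\kappa w\max(1,wp^L)$.

For one square, the two parts of (T1) fail with probability at most $(C\theta)^{t/100-1}$ and $(C\theta/\kappa)^{\kappa m}$.

For (T2), first take a square of side $w\ge m$. By (H$_L$) and (F2) the bound holds in expectation. Changing one site changes $u$ by at most one. By Freedman's inequality, an excess of $\kappa w$ has probability at most $\exp[-\min(\kappa^2/p,\kappa m)/C]$.

Now subdivide a convex set dyadically down to side $m$. There are $O(w/w')$ maximal interior squares of each side $w'$. There are $O(w/m)$ boundary pieces, each contributing at most $\kappa m$ by (F1). Apply (F2), and rotate to obtain $i=1,2$.

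All quantities below are bounded by a fixed power of $1/p$. We choose $r$ so large that atypical configurations contribute $O(p^K)$ to every expectation. Such terms are called *negligible*. Deterministic statements refer to typical configurations.

Under (H$_L$) there is an $\epsilon\lesssim\kappa g$ such that, for $m\le w\le gp^{-L}\log(1/p)$,

$$u_i(P)\le\epsilon w,\qquad |T\cap\Gamma|\le\epsilon w.\tag{A2}$$

Here $P$ is convex of diameter at most $w$, and $\Gamma$ is a lattice segment of $w$ sites. By (T1), $T$ has density $o(1)$ in every square of side at least $m$.

**Lemma 2.** *Suppose $\psi(y)\ne0$, and at most one source of $\psi$ in $Q_{m+1}(y)$ is not a vacancy. Then either the component of $y$ has diameter at most $r$ and $y\in T$, or $\psi$ is nonzero at $m^2/30$ or more sites of $Q_m(y)$.*

*Proof.* Suppose the component lies in $Q_{m-1}(y)$ and has diameter $D$. By Lemma 1 it has at least $(D+1)/2$ sources, all in $Q_{D+1}(y)$. So (T1) forces $D\le r$. One of its sources is a vacancy, hence $y\in T$.

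Otherwise, for $m/2\le t\le m$, the support of $\psi1_{Q_t(y)}$ meets at least $t$ rows or $t$ columns. This function has at most $(m+1)/100+3n_t$ sources, where $n_t$ counts the support points at distance exactly $t$ from $y$. Lemma 1 gives $n_t\ge m/15$. Sum over $t$. ∎

Define the thickened support

$$U=\{y:\ |S\cap Q_{2m}(y)|\ge m^2/60\}.$$

In the open problem, restrict $y$ to distance more than $2m$ from the complement of $\Lambda$. Lemma 2 then gives, in either problem,

$$y\notin U,\quad y'\in Q_m(y)\setminus T,\quad\psi_b(y')\ne0\quad\Longrightarrow\quad|\Pi_b\cap Q_{2m}(y)|\ge m^2/60.\tag{A3}$$

## Appendix B: The effect of one more vacancy

Let $Z_0$ consist of the $b\in Z$ for which $\psi_b$ can be chosen with support of diameter at most $r$.

**Lemma 3.** *In either problem, for $m\le t\le p^{-L-1}$ and up to a negligible term,*

$$\mathbb E\big[1_{b\notin Z_0}|\Pi_b\cap Q_t(b)|\big]\lesssim\theta mt\;\mathbb P(b\in Z\setminus Z_0).$$

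*Consequently $\mathbb E|\Pi_b\cap Q_t(b)|\lesssim\theta mt$.*

*Proof.* This is the level-one inequality [17] in our setting. Put $X=Q_t(b)\setminus Q_{r+1}(b)$. The event $b\in Z_0$ does not depend on the A sites of $X$. Deleting $a\in X$ therefore changes the indicator of $\mathcal A=\{b\in Z\setminus Z_0\}$ exactly when $\mathcal A$ holds and $a\in\Pi_b$. Thus

$$\mathbb E\big[1_{\mathcal A}|\Pi_b\cap X|\big]=p^{-1}\,\mathbb E\big[1_{\mathcal A}\,(p|X|-|V_A\cap X|)\big].$$

By the Chernoff bound, the last bracket exceeds $\sqrt{p|X|}\log(1/p)$ with probability at most $e^{-\log^2(1/p)/2}$. Now use $p^{-1/2}\le\theta m$. The omitted square contributes a constant, and so does $|\Pi_b|$ when $b\in Z_0$. ∎

For the open problem, let $G$ be the set of B sites bonded to a site of $S$. Put $W=G\cap G^*\subset\Lambda$. This is the region where modes of the two sublattices overlap. Call a random set *small* if its expected size is $\lesssim\theta\ell^2+m\ell$.

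**Lemma 4.** *In the open problem,*

$$(1-p)\frac{d}{dp}\mathbb Ek(\Lambda)+\frac13\mathbb E|W|\lesssim\theta\ell^2+m\ell.\tag{B1}$$

*Each of $S\setminus Z$, $U\setminus Z$, $Z\cap Z^*$ and $\Lambda\setminus(Z\cup Z^*)$ lies in the union of $W$ and a small set. The hypothesis (H$_L$) is not needed.*

*Proof.* Choose $\psi\in\mathcal K$ with support $S$. It has $n\le2\ell+|V_B\cap\Lambda|$ sources, so $m\,\mathbb En\lesssim\theta\ell^2+m\ell$.

Suppose $x\notin G$ and $x+e\in G$, with $e=\pm e_1$ or $\pm e_2$. These B sites have a common neighbor $z$, and $\psi(z)=\psi(z-e)=0$. Unless $x+e$ is a source, its other two neighbors both carry nonzero values, so $\psi(z+e)\ne0$. By Lemma 1, $G$ has perimeter at most $12n$. Hence $|G\triangle(G+v)|\le C|v|n$.

Since $S\subset G$, averaging over $|v|\le2m$ shows that $U\setminus G$ is small.

The set $T\cap\Lambda$ and the boundary layer of width $3m$ are small. Apply (A3) at $y=b$, with $y'$ a neighbor of $b$. Lemma 3 and Markov's inequality then show that $Z\setminus U$ is small. Hence $Z\setminus G$ is small.

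It follows that, up to small sets, $\Lambda\setminus G\subset S^*$ and $\Lambda\setminus G^*\subset S$.

Every site of $W$ that is not a source of $\psi$ has at least two of its three neighbors in $S$. Double counting gives

$$|S\cap W|\ge\tfrac23|W|-C(n+n^*),$$

where the error includes the perimeter of $W$. The same holds for $S^*$. Up to the size of a small set,

$$|S|+|S^*|\ge|\Lambda\setminus G^*|+|\Lambda\setminus G|+\tfrac43|W|\ge\ell^2+\tfrac13|W|.$$

Since $|Z|\le\ell^2-|S^*|$, Eq. (A1) gives (B1).

Finally, $(G\cap\Lambda)\setminus W\subset\Lambda\setminus S^*\subset Z\cup V_B$. This gives the claims for $S\setminus Z$ and $U\setminus Z$. The other two follow from $\Lambda\setminus Z^*\subset S\cup V_A$ and from the smallness of $Z\setminus G$ and $Z^*\setminus G^*$. ∎

Integrating (B1) from concentration $0$ gives $\mathbb Eu\le\mathbb Ek\lesssim p^{5/4}\ell^2+p^{1/4}\ell$. **This proves (H$_{9/8}$).**

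## Appendix C: Spreading of solutions

Assume (H$_L$). For $F\subset Z$, let $E_F$ be the span of the $\psi_b$ with $b\in F$. It has dimension $|F|$. Write $\operatorname{rk}\Gamma$ for the dimension of its restriction to $\Gamma$.

For $w=2^Jm$ in the range of (A2), consider the triangle

$$\Delta_w(x)=\{x-ie_1-je_2:\ i,j\ge0,\ i+j<w\}.$$

Each of its three sides has $w$ sites. Put $\Phi(t)=\max(t,0)^{2/3}$.

**Lemma 5.** *Let the triangles $\Delta_w(x)$, $x\in X$, avoid $F$. In the open problem, let them stay more than $2m$ from the complement of $\Lambda$. Let $\Omega$ be the $2m$-neighborhood of their union, and let $w\rho(x)$ be the rank of any one side of $\Delta_w(x)$. Then*

$$\sum_{x\in X}\Phi(\rho(x)-\epsilon')\le\sum_{x\in X}\mu(U-x)+C|X|^{1/3}\Big(\frac1m\sum_{b\in F}|\Pi_b\cap\Omega|\Big)^{2/3}.\tag{C1}$$

*Here $\epsilon'\lesssim\epsilon$, the constant $C$ is absolute, and $\mu$ is a fixed probability measure on $\Delta_w(0)$. In particular, the first term on the right is at most $|U\cap\Omega|$.*

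*Proof.* Let $\Gamma,\Gamma'$ be sides of a subtriangle $\Delta_v(y)$ with $v\ge m$, and put $P=\Delta_v(y)\setminus\Gamma$. For one $i$, the set $P+e_i=\Delta_{v-1}(y)$ consists of the B sites whose three neighbors lie in the triangle. So (F3) applies to the functions in $E_F$ that vanish on $\Gamma$.

A mode supported in the triangle vanishes on $\Gamma'\setminus T$. Indeed, each site of $\Gamma'$ has a B neighbor touching no other site of the triangle. By (A2),

$$\operatorname{rk}\Gamma'\le\operatorname{rk}\Gamma+2\epsilon v.$$

Let $v\rho_v(y)$ be the rank of the horizontal side. Any two of the corner triangles $\Delta_v(y-ve_i)$, $i=0,1,2$, cover a side of $\Delta_{2v}(y)$. Hence, for every $i\ne j$,

$$\rho_{2v}(y)\le\tfrac12\big[\rho_v(y-ve_i)+\rho_v(y-ve_j)\big]+4\epsilon.$$

For $t_1\le t_2\le t_3$ we have

$$\Phi\Big(\frac{t_1+t_2}2\Big)\le\frac13\sum_i\Phi(t_i).$$

By monotonicity and scaling it suffices to check $0\le t_1\le t_2=t_3=1$. There, concavity bounds the left side by $(2+t_1)/3$, and $t_1\le\Phi(t_1)$.

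Iterate $J$ times, and take $\epsilon'=(4J+3)\epsilon$. Then $\Phi(\rho(x)-\epsilon')$ is at most the average of $\Phi(\rho_m(y)-\epsilon)$ over $3^J$ points $y$. This average defines $\mu$.

For $y\in U$, bound $\Phi$ by one. For $y\notin U$, Eqs. (A2) and (A3) give

$$\rho_m(y)-\epsilon\le60\,m^{-3}\sum_{b\in F}|\Pi_b\cap Q_{2m}(y)|.$$

After summation over $x\in X$, each $y$ has weight at most one, and the weights total $|X|$. Hölder's inequality gives (C1). ∎

We now fix absolute constants $0<\vartheta\ll\lambda\ll1$, chosen in the next proof.

Call $b\in Z\setminus Z_0$ *regular* if $|\Pi_b\cap Q_t(b)|\le\vartheta mt$ for all powers of two $t\ge m$. Let $Z'$ be the set of regular sites. Only $O(\log(1/p))$ values of $t$ matter. So Lemma 3 gives, up to a negligible term,

$$\mathbb E|Z\setminus(Z_0\cup Z')|\lesssim\theta\,\mathbb E|Z\setminus Z_0|.\tag{C2}$$

Call $b\in Z$ *sparse* if $Z$ has density below $\lambda$ in some $Q_t(b)$ with $t=32^Jm$, $J\ge1$, in the range of (A2). In the open problem we also require $Q_t(b)\subset\Lambda$.

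**Lemma 6.** *The number of sparse regular sites is at most $\frac12|S\setminus(Z'\cup T)|$.*

*Proof.* Let $b$ be sparse and regular. Let $w$ be the largest of $m,32m,\dots,t/32$ for which $Z'$ has density at least $\lambda$ in $Q_w(b)$. If there is none, put $w=m$. In both cases $Z'$ has density below $\lambda$ in $Q_{32w}(b)$. We claim that, with an absolute constant $C$,

$$|S\cap Q_{10w}(b)|\ge\lambda^{2/3}w^2/C.\tag{C3}$$

In the second case, the component of $\operatorname{supp}\psi_b$ next to $b$ has diameter above $r$, because $b\notin Z_0$. Lemma 2 gives $m^2/30$ support points in $Q_{2m}(b)$. At most $2\vartheta m^2$ of them lie outside $S$, which proves (C3).

In the first case, some row of $Q_w(b)$ meets $Z'$ in a set $F$ with $\lambda w\le|F|\le3w$. For $4w\le v\le5w$, split $Q_v(b)$ into the part $P_-$ below this row and the rest $P_+$.

Suppose $\psi\in E_F$ vanishes on the outermost ring of $Q_v(b)$. Then $\psi1_{P_-}\in\mathcal K(P_-,P_-)$ and $\psi1_{P_+}\in\mathcal K(P_+,P_++e_2)$. If both are modes, then $\psi$ has no source in $F$, so $\psi=0$. By (F3) and (A2), the ring has rank at least $|F|-20\epsilon w\ge\lambda w/2$.

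For each $v$ and each offset modulo $w$, cover the four sides of the ring by at most 48 segments of $w$ sites. One of them has rank at least $\lambda w/96$. It is the horizontal or vertical side of a triangle $\Delta_w(x)$.

This produces a set $X$ of at least $w^2/2$ such points $x$. Their triangles lie in $Q_{7w}(b)$ and avoid $F$. Lemma 5 and regularity give

$$(\lambda/100)^{2/3}|X|\le|U\cap Q_{7w}(b)|+C\vartheta^{2/3}|X|.$$

Since $|U\cap Q_{7w}(b)|\le C|S\cap Q_{9w}(b)|$, we obtain (C3) when $\vartheta/\lambda$ is small.

For small $\lambda$, the bound (C3) is much larger than $\lambda w^2$. The set $T$ has density $o(1)$. Therefore

$$|(S\setminus(Z'\cup T))\cap Q_{10w}(b)|\ge2\,|Z'\cap Q_{32w}(b)|.$$

Select disjoint squares $Q_{10w}(b)$ greedily by decreasing size. The corresponding squares $Q_{32w}(b)$ cover all sparse regular sites. Sum over the selection. ∎

**Proposition 7.** *Assume (H$_L$) and $\ell\le gp^{-L}$. With probability $1-O(p^K)$, every mode supported in $\Lambda$ lies in $T$ and has components of diameter at most $r$.*

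*Proof.* In the closed problem, $Z$ lies within distance one of $\Lambda$, so every site of $Z$ is sparse. Lemma 6 and (C2) give

$$\mathbb E|Z\setminus Z_0|\le\mathbb E|S\setminus T|+O(p^K).\tag{C4}$$

Let $\mathcal L\subset\mathcal K$ be spanned by the modes of diameter at most $r$. Its elements are supported in $T$. Since $T$ has density $o(1)$, Lemma 2 shows that their components have diameter at most $r$.

Hence deleting an A site lowers $\dim\mathcal L$ by at most one, and only if that site lies in $S\cap T$. Deleting a B site never lowers $\dim\mathcal L$, and raises it if the site lies in $Z_0$. With (A1) and (C4),

$$(1-p)\frac d{dp}\mathbb E(\dim\mathcal K-\dim\mathcal L)\le\mathbb E|Z\setminus Z_0|-\mathbb E|S\setminus T|+O(p^K)\le O(p^K).$$

For the same $\Lambda$ and $r$, this estimate applies at every smaller concentration. At concentration zero $\mathcal K=0$. Integration gives $\mathbb P(\mathcal K\ne\mathcal L)=O(p^K)$. ∎

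## Appendix D: Induction on the scale

**Lemma 8.** *Assume (H$_L$) and $1/p\le\ell\le gp^{-L}$. In the open problem,*

$$\mathbb Eu(\Lambda)\lesssim\kappa\ell+g\,\mathbb E|W|/\ell.$$

*Proof.* Choose $s=32^Jm$ with $\ell/(32g)<s\le\ell/g$, and put $w=8s$. Then $J\ge1$ and $s\le p^{-L}$. Small sets now have expected size $\lesssim\theta\ell^2$. Call a site *interior* if it is at least $4w$ from the complement of $\Lambda$.

*Step 1: on most segments $Z$ is nearly empty or nearly full.* For interior $x$, let $\Sigma$ be the horizontal segment of $w$ sites with right end $x$. Let $j(x)$ be the density of $Z$ in $\Sigma$, and let $F$ be the part of $Z$ in that row.

For $w<t\le2w$, let $P$ be the rectangle of $t$ rows with bottom row $\Sigma$. Let $D$ be the part of $\Lambda$ strictly below or strictly to the left of $\Sigma$.

Every $\psi\in E_{Z\cap\Sigma}$ has $\psi1_D\in\mathcal K(D,D)$. If $\psi1_D$ is a mode and $\psi$ vanishes on $\Sigma+te_2$, then $\psi1_P\in\mathcal K(P,P+e_2)$. If this is also a mode, then $\psi$ has no source in $Z\cap\Sigma$, so $\psi=0$. By (F3),

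$$\operatorname{rk}(\Sigma+te_2)\ge wj(x)-u(D)-u_2(P)\ge wj(x)-C\epsilon\ell.$$

The segment $\Sigma+te_2$ is the horizontal side of $\Delta_w(x+te_2)$, and this triangle avoids $F$. Apply Lemma 5 to all these points $x+te_2$ for one row. Then sum over rows and divide by $w$. Each point is used by at most $w$ rows. By Lemma 3, $\mathbb E|\Pi_b|\lesssim\theta m\ell$. Jensen's inequality gives

$$\mathbb E\sum_x\Phi(j(x)-\epsilon'')-\mathbb E|U|\lesssim(g\theta)^{2/3}\ell^2,\qquad\epsilon''\lesssim\epsilon g\lesssim1/g.$$

For $0\le j\le1$ we have $\Phi(j-\epsilon'')\ge j+\frac13j(1-j)-2\epsilon''$. Also $\sum_xj(x)\ge|Z|-Cw\ell$ and $(g\theta)^{2/3}\le1/g$. Lemma 4 now yields

$$\mathbb E\sum_xj(x)(1-j(x))\lesssim\mathbb E|W|+\ell^2/g.\tag{D1}$$

By reflection, the same holds for vertical segments.

Let $\sigma$ be the density of $Z$ in a $w\times w$ square. Apply the Efron–Stein inequality to a uniform point of the square. It bounds $\sigma(1-\sigma)$ by the row average of $j(1-j)$ plus the column average. So (D1) also bounds the expected sum of $\sigma(1-\sigma)$ over all squares of interior sites.

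*Step 2: the interface is short.* Tile the plane with blocks of side $s$. Consider a block at distance at least $50s$ from the complement of $\Lambda$.

- It is *empty* if $Z$ has density below $\lambda$ in $Q_s(x)$ for every $x$ within distance $s$ of it.
- It is *full* if, in all these squares, $Z$ has density above $1-\lambda$ and $Z^*$ has density below $\lambda$.

All other blocks meeting $\Lambda$ are *mixed*. Of these, $O(g)$ are near the boundary.

For any other mixed block, at least $s^2$ squares of side $w$ contain its $2s$-neighborhood. Each of them has $\sigma(1-\sigma)\ge1/C$ or contains at least $s^2/C$ sites of $Z\cap Z^*$. Step 1 and Lemma 4 give

$$\mathbb E\,\#\{\text{mixed blocks}\}\lesssim g+\mathbb E|W|/s^2.\tag{D2}$$

*Step 3: cutting.* Take two independent, uniformly shifted grids of spacing $s$. Let $\mathcal R_0$ be the cells of the first grid that meet an empty block. Let $\mathcal R_1$ be the cells of the second grid that meet a full block. The density conditions make these cells pairwise disjoint.

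The rest $M$ of $\Lambda$ lies in mixed blocks. The two grids cut each block into at most nine rectangles. By (F2) and (T2),

$$u(M)\lesssim\kappa s\,\#\{\text{mixed blocks}\}.\tag{D3}$$

Let $\Gamma_0$ consist of the A sites in the top rows and right columns of the cells in $\mathcal R_0$. Let $\Gamma_1$ consist of the present B sites in the bottom rows and left columns of the cells in $\mathcal R_1$. Put

$$\hat U=U\cup T\cup S,\qquad H=\{b\in\Gamma_1\cap Z:\ \psi_b=0\text{ on }\Gamma_0\setminus\hat U\}.$$

The space $\mathcal K+E_H$ has dimension $k(\Lambda)+|H|$ and vanishes on $\Gamma_0\setminus\hat U$. Therefore

$$k(\Lambda)+|H|-|\Gamma_0\cap\hat U|\le\dim\mathcal K(\Lambda\setminus\Gamma_0,\Lambda\setminus\Gamma_1).$$

Restrict a function in the last space successively to the three kinds of pieces.

- On $R\in\mathcal R_1$ it lies in $\mathcal K(R,R\setminus\Gamma_1)$. By starred (F4), the cokernel of this system consists of B modes supported in $R$. So its kernel has dimension at most $k(R)-k^*(R)+|\Gamma_1\cap R|+d^*(R)$.
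- If the function vanishes on these cells, its restriction to $M$ lies in $\mathcal K(M,M)$, because it vanishes on $\Gamma_0$.
- If it also vanishes on $M$, its restriction to each $R\in\mathcal R_0$ is a mode.

Add these bounds and use the superadditivity of $d$:

$$u(\Lambda)\le u(M)+\sum_{R\in\mathcal R_1}\big(u(R)-u^*(R)\big)+|\Gamma_0\cap\hat U|+|\Gamma_1\setminus H|.\tag{D4}$$

*Step 4: averaging.* For a fixed cell, $u-u^*$ has mean zero by inversion symmetry. Its variance is $O(ps^2)$ by Efron–Stein. Summing absolute values over all cells in $\Lambda$, the second term of (D4) contributes $O(g\sqrt p\,\ell)$.

In the open problem $Z_0$ is small, since away from the boundary it lies in $T$. Lemma 6, (C2) and Lemma 4 show that the expected number of sparse sites of $Z$ is $\lesssim\mathbb E|W|+\theta\ell^2$. The same holds for $Z^*$.

A site of $\Gamma_0\cap\hat U$ is a sparse site of $Z$ or lies in $\hat U\setminus Z$. A site of $\Gamma_1\setminus Z$ is a sparse site of $Z^*$ or lies outside $Z\cup Z^*$. A given site is on the relevant grid lines with probability at most $2/s$. Thus

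$$\mathbb E\big(|\Gamma_0\cap\hat U|+|\Gamma_1\setminus Z|\big)\lesssim(\mathbb E|W|+\theta\ell^2)/s.$$

It remains to count $(\Gamma_1\cap Z)\setminus H$. By (A3), the interior sites outside $\hat U$ where $\psi_b\ne0$ can be covered by $C|\Pi_b|/m^2$ squares of radius $4m$. The lines of the first grid meet one of these squares with probability at most $C|\Pi_b|/(ms)$. The expectation of this bound is $\lesssim g\theta$. As the grids are independent, the contribution is $\lesssim g\theta\ell^2/s$.

Combine these estimates with (D2)–(D4), and use $g\sqrt p\le g^2\theta\le\kappa$. ∎

**Proposition 9.** *(H$_L$) implies (H$_{L+1/24}$). Hence (H$_L$) holds for every $L$.*

*Proof.* Let $p^{-L}<\ell\le gp^{-L}$, and let $f(q)=\mathbb Eu(\Lambda)$ at concentration $q\in[p/2,p]$. Lemmas 4 and 8 and Proposition 7 apply throughout this interval.

By (A1) and Proposition 7, $-\frac d{dq}\mathbb E\,d(\Lambda)\lesssim p\ell^2$. Together with (B1) and Lemma 8, this gives, for some $D\lesssim1$,

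$$f'(q)\le D\theta\ell^2-\frac{\ell}{3Dg}\big(f(q)-D\kappa\ell\big).$$

Since $f\le2\ell$, integration yields

$$f(p)\le D\kappa\ell+3D^2g\theta\ell+2\ell\,e^{-p\ell/(6Dg)}.$$

Here $g\theta\le\kappa$ and $p\ell/g\ge p^{-1/12}$. So $f(p)\lesssim\kappa\ell$. The induction starts from (H$_{9/8}$). ∎

## Appendix E: Proof of the theorems

### 1. Completeness of the table

Relations with few terms are a special case of [19]. Here is a direct argument.

Let $f=(x+y+z)\psi\ne0$ have at most four terms, no monomial factor, and degree $D$. Its exponents lie in a triangle whose sides consist of the monomials free of $x$, of $y$ and of $z$.

Set $y=1$ and $z=-1-x$, so that $f$ vanishes identically. The terms free of $x$ must cancel at $x=0$, so there are at least two of them. If there are exactly two, their sum is a multiple of $(1+x)^a-(1+x)^b$ with $a\ne b$. This has a simple zero at $x=0$, so some term of $f$ must be linear in $x$. The same holds for the other two sides.

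Three sides with at least two exponents each require at least two corners. There are three cases.

- *Three terms.* All are corners, and the linearity condition forces $D=1$.
- *Three corners and a fourth term.* The fourth term is linear in every variable that it contains. It is $xy$, up to permutation, or $xyz$.
- *Exactly two corners, say $x^D,y^D$.* The other terms are $y^{D-i}z^i$ and $x^{D-j}z^j$ with $0<i,j<D$. The linearity conditions give $D-i=D-j=\min(i,j)=1$, so $D=2$.

These are the supports in the table. None of the four-term supports contains a three-term one, so each determines $f$ up to a factor.

### 2. Theorem 1

Propositions 7 and 9 prove (a) for $c_A=c_B=c$, with all components of diameter at most $r$. Additional A vacancies only remove modes on A. So the same holds for every $c_A\ge c$.

By (F2), $\mathbb Ek(\Lambda)/\ell^2$ has a limit $\nu$. Efron–Stein gives convergence of $k(\Lambda)/\ell^2$ in probability. By (F2) and (F4), for every $\ell$,

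$$\mathbb E\,d(\Lambda)\le\nu\ell^2\le\mathbb Ek(\Lambda)\le\mathbb E\,d(\Lambda)+2\ell.$$

Take $\ell=\lfloor c^{-K}\rfloor$. By Gaussian elimination, $d(\Lambda)$ is the number of sites that are last in the support of some mode in $\Lambda$. On the event in (a), that mode can be replaced by a component of diameter at most $r$. Thus $\nu=\pi_r+O(c^K)$. By (F1), $n_{\rm zm}=2\nu+c_A-c_B$.

To evaluate $\pi_r$, take $K\ge5$. Five or more B vacancies near the given site have probability $O(c^5)$. With at most four, only the tabulated motifs occur, and no two occur together. Their supports contain one, two, three and six A sites, which must all be present. Hence

$$\pi_r=\bar c\,c^3+(3\bar c^{\,2}+3\bar c^{\,3}+\bar c^{\,6})\,c^4+O(c^5).$$

This proves Eq. (1). ∎

### 3. Theorem 2

By the Peierls argument, a site lies in a finite cluster of diameter at least $D$ with probability at most $(Cp)^{D/C}$. Up to any prescribed order, the densities of sites and of zero modes on finite clusters are therefore polynomials in $p$. Subtracting them from the totals shows that $\mathscr F$ has an asymptotic series.

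Consider a finite cluster with at most four vacant neighbors that carries a mode on A. This mode is in the table. Four B vacancies cannot enclose two or more A sites, so the cluster is an isolated site. Finite clusters thus contribute $2(1-p)p^3+O(p^5)$ modes per unit cell.

By Eq. (1), the infinite cluster has $14p^4+O(p^5)$ modes per unit cell. It has $2+O(p)$ sites per unit cell. This proves Eq. (2).

For the double-bond count, choose positive, algebraically independent hopping amplitudes. Every subgraph then has exactly $N-2N_{\rm db}$ zero modes [9]. All ranks depend only on the vacancy pattern, so the lattice symmetries used above persist. Lemma 1 needs only positive amplitudes, and Appendices A–D apply unchanged.

Generic hopping cannot lower a rank, so no new motif appears. The first three motifs persist, because they have more unknowns than equations. For the 4-triangle, the sources confine the amplitude to the six A sites of the ring. The resulting $6\times6$ determinant consists of two distinct monomials and is nonzero. The coefficient 7 therefore becomes 6. ∎
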